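# Compactifying Hénon Mappings by Slowing Them Down

Claude

*Autonomous unpublished manuscript*

## I. Introduction

A Hénon mapping is an automorphism of $\mathbb C^2$ of the form
$$H(x,y)=(p(x)-ay,\;x),$$
where $a\ne0$ and the polynomial $p$ has degree at least 2.

Hubbard and Oberste-Vorth [HO1] used asymptotic expansions to attach a 3-sphere to $\mathbb C^2$, obtaining a closed 4-ball on which $H$ acts. Hubbard, Papadopol and Veselov [HPV] did the same for compositions of Hénon mappings, and confirmed a picture proposed by Milnor: the sphere contains two solenoids, whose complement is a chain of link complements recording the degrees of the factors. Their proof makes infinitely many complex blow-ups, follows them with real oriented blow-ups, and identifies the projective limit with a ball by distortion estimates. We know of no other proof for compositions.

We will prove their theorem (Theorem II.1 below) without blow-ups, and with no limiting process in the construction of the ball. What stops $H$ from extending to the ordinary sphere of directions is that $p$ grows faster than linearly, and this growth can be removed by a topological conjugacy. There are three steps.

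**– Slowing down.** Near infinity we replace $p(x)$ by a function with the same argument and modulus $C|x|$. The new mapping is conjugate to the old one on all of $\mathbb C^2$. To define the conjugacy, go to a place where the orbit is about as small as it gets, and squeeze a strip in one complex line. This is the new ingredient.

**– Adding the sphere.** Up to a bounded error, each slowed factor is positively homogeneous of degree 1. It therefore extends to the sphere of directions by an explicit formula. One contraction argument identifies the solenoids.

**– Cutting along tori.** In the resulting coordinates the tori are given by $|x|=|y|$, and the links can be read off the formula. Only the uniqueness of the tori needs 3-manifold theory. As in [HPV], we quote the classification of incompressible surfaces in Seifert manifolds.

Several of the tools are borrowed. Writing orbits as solutions of a second-order recurrence, and the filtration behind Lemma III.1, are standard ([FM], [HO1]). The contraction is the usual shadowing argument in a sequence space; for Hénon recurrences compare [SM]. The uniqueness argument is the usual one for graph manifolds ([W], [Hat]), and the mismatch of Seifert fibers on which it rests also appears in [HPV, Section X]. Global conjugacies have been constructed by other methods between nearby hyperbolic maps [BJ], and with a model for certain quadratic maps of small Jacobian [Bo].

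We do not treat the results of [HPV] about the blown-up spaces themselves, such as their homology. Nor do we claim that our boundary map is conjugate to theirs; maps of this kind have moduli [HO2].

### Outline of the paper

- Section II: The theorem, and orbits as sequences.
- Section III: Slowing down the polynomials.
- Section IV: The sphere at infinity and its solenoids.
- Section V: The complement of the solenoids.

## II. The theorem, and orbits as sequences

For $i=1,\dots,k$ let $H_i(x,y)=(p_i(x)-a_iy,\,x)$, with $a_i\neq0$ and $\deg p_i=d_i\ge2$. Put
$$G=H_1\circ\dots\circ H_k,\qquad d=d_1\cdots d_k,$$
and extend $H_i,p_i,a_i,d_i$ to all $i\in\mathbb Z$ with period $k$.

The $d$-adic solenoid $\Sigma_d$ is the space of sequences $(t_j)_{j\ge0}$ in $\mathbb R/2\pi\mathbb Z$ with $t_{j-1}=dt_j$, and $\sigma_d$ is multiplication by $d$. Following [HPV], the *simplest link with linking number $m$* consists of the two curves
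$$(\cos t,\ \sin t,\ 0),\qquad \bigl((1+\tfrac12\cos mt)\cos t,\ (1+\tfrac12\cos mt)\sin t,\ \tfrac12\sin mt\bigr) \tag{2.1}$$
in $\mathbb R^3\cup\{\infty\}$. By its complement we mean the complement of an open tubular neighborhood.

**Theorem II.1** ([HPV, Theorem XI.1]).

*a) The usual topology of $\mathbb C^2$ extends to a topology on $\mathbb C^2\sqcup S^3$ which makes it a closed 4-ball with boundary $S^3$, and for which $G$ extends to a homeomorphism. Call $g$ the restriction to $S^3$.*

*b) The map $g$ has an attracting invariant set $\Sigma^+$, on which it is conjugate to $\sigma_d$, and a repelling invariant set $\Sigma^-$, on which it is conjugate to $\sigma_d^{-1}$.*

*c) The manifold $M=S^3-(\Sigma^+\cup\Sigma^-)$ is cut by incompressible tori $T_i$, $i\in\mathbb Z$, into pieces $M_i$ with boundary $T_i\cup T_{i+1}$. The piece $M_i$ is homeomorphic to the complement of the simplest link with linking number $d_i$, and $M_i\cap M_j=\emptyset$ when $|i-j|>1$. This decomposition is unique up to isotopy, and can be chosen so that $g(T_i)=T_{i+k}$.*

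**Remark.** We number the factors from the left so that the last formula holds as written. With the numbering $H_k\circ\dots\circ H_1$ of [HPV] it becomes $g(T_i)=T_{i-k}$. This is also the direction in which their shift moves indices (see their Theorem V.14), although their statement prints $i+k$.

### Spaces of sequences

The relation $H_n(x_n,x_{n+1})=(x_{n-1},x_n)$ says that $x_{n-1}+a_nx_{n+1}=p_n(x_n)$. Multiply it by a constant $\alpha_n\neq0$, chosen $k$-periodically so that $P_n=\alpha_np_n$ has positive leading coefficient and so that, with $\beta_n=\alpha_na_n$,
$$0<|\alpha_n|,\,|\beta_n|\le \tfrac1{10}.$$

Given any $k$-periodic family $f=(f_n)$ of continuous functions $\mathbb C\to\mathbb C$, let $X_f\subset\mathbb C^{\mathbb Z}$ be the space of solutions of
$$\alpha_nx_{n-1}+\beta_nx_{n+1}=f_n(x_n),\qquad n\in\mathbb Z, \tag{2.2}$$
with the product topology. Any two consecutive entries give a homeomorphism $X_f\to\mathbb C^2$, which we call a *chart*. The shift $(Sx)_n=x_{n-k}$ acts on $X_f$. In the chart $(x_0,x_1)$, the shift on $X_P$ is $G$.

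## III. Slowing down the polynomials

Choose $R>0$ so that $|P_n(z)|\ge|z|$ for all $n$ when $|z|\ge R$. Write $\langle z\rangle=\max(|z|,R)$, and define continuous functions
$$Q_n(z)=\begin{cases}P_n(z)&\text{if }|P_n(z)|\le\langle z\rangle,\\[2pt] \langle z\rangle\,P_n(z)/|P_n(z)|&\text{if }|P_n(z)|\ge\langle z\rangle.\end{cases}$$
In both $X_P$ and $X_Q$, equation (2.2) gives
$$|x_{n-1}|+|x_{n+1}|\ge10\,|x_n|\qquad\text{whenever }|x_n|\ge R. \tag{3.1}$$

### Where an orbit is smallest

For $f=P$ or $Q$, consider the open sets
$$U_n(f)=\bigl\{x\in X_f:\ \langle x_n\rangle<2\langle x_{n-1}\rangle\ \text{ and }\ \langle x_n\rangle<2\langle x_{n+1}\rangle\bigr\}.$$

**Lemma III.1.** *For each $x\in X_f$, the set $I=\{n: x\in U_n(f)\}$ is a non-empty interval of integers, possibly infinite.*

*Proof.* Since $\inf_j\langle x_j\rangle>0$, some $n$ satisfies $\langle x_n\rangle<2\inf_j\langle x_j\rangle$, and this $n$ is in $I$.

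Suppose $n\notin I$. If $\langle x_n\rangle\ge2\langle x_{n-1}\rangle$, then $|x_n|\ge2R$ and $|x_{n-1}|\le|x_n|/2$, so (3.1) gives $\langle x_{n+1}\rangle\ge2\langle x_n\rangle$. By induction no $j\ge n$ is in $I$. If instead $\langle x_n\rangle\ge2\langle x_{n+1}\rangle$, then in the same way no $j\le n$ is in $I$. ∎

### Squeezing a strip

**Lemma III.2.** *There are homeomorphisms $\Phi_n:X_P\to X_Q$, with $\Phi_{n+k}\circ S=S\circ\Phi_n$, such that $y=\Phi_n(x)$ satisfies:*

1. *$y_n=x_n$;*
2. *for $j=n\pm1$, we have $y_j=x_j$ unless both $\langle x_j\rangle$ and $\langle y_j\rangle$ exceed $2\langle x_n\rangle$.*

*Proof.* On both spaces use the coordinates $z=x_n$, $u=\alpha_nx_{n-1}$. We will set $\Phi_n(z,u)=(z,\phi_z(u))$. Write $\rho=\langle z\rangle$ and $\lambda=|P_n(z)|$.

If $\lambda\le\rho$, let $\phi_z$ be the identity. If $\lambda\ge\rho$, then $P_n(z)=\lambda\omega$ and $Q_n(z)=\rho\omega$ with $|\omega|=1$, and we put
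$$\phi_z\bigl((s+it)\,\omega\bigr)=(\eta(s)+it)\,\omega,\qquad s,t\in\mathbb R.$$
Here $\eta(s)=s$ for $s\le\rho/3$, $\ \eta(s)=s-\lambda+\rho$ for $s\ge\lambda-\rho/3$, and $\eta$ maps $[\rho/3,\ \lambda-\rho/3]$ affinely onto $[\rho/3,\ 2\rho/3]$, preserving order. The two definitions agree when $\lambda=\rho$. Thus $\phi_z(u)$ and $\phi_z^{-1}(u)$ are continuous in $(z,u)$, and $\Phi_n$ is a homeomorphism. The construction depends only on $n$ modulo $k$, which gives the relation with $S$.

In both cases $\phi_z$ is the identity on the disc of radius $\rho/3$ about $0$, and translates the disc of that radius about $P_n(z)$ onto the one about $Q_n(z)$. Now
$$\alpha_nx_{n-1}=u,\quad \alpha_ny_{n-1}=\phi_z(u),\quad \beta_nx_{n+1}=P_n(z)-u,\quad \beta_ny_{n+1}=Q_n(z)-\phi_z(u).$$
If one of $x_{n\pm1},y_{n\pm1}$ has modulus at most $2\rho$, the corresponding quantity above has modulus at most $\rho/5<\rho/3$. This gives (2). ∎

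**Theorem III.3.** *There is a homeomorphism $\Phi:X_P\to X_Q$ which commutes with the shift.*

*Proof.* By (1) and (2), each inequality defining $U_n$ holds for $x$ exactly when it holds for $\Phi_n(x)$. Hence $\Phi_n$ maps $U_n(P)$ onto $U_n(Q)$.

On $U_n(P)\cap U_{n+1}(P)$ the numbers $\langle x_n\rangle$ and $\langle x_{n+1}\rangle$ are within a factor 2 of each other. There both $\Phi_n$ and $\Phi_{n+1}$ preserve the pair $(x_n,x_{n+1})$, so they agree. For the same reason their inverses agree on $U_n(Q)\cap U_{n+1}(Q)$.

By Lemma III.1 the open sets $U_n$ cover, and a point lying in two of them lies in all the intermediate ones. So the maps $\Phi_n|_{U_n(P)}$ glue to a continuous map $\Phi$, and their inverses glue to a continuous inverse. Since $S(U_n)=U_{n+k}$, the map $\Phi$ commutes with $S$. ∎

## IV. The sphere at infinity and its solenoids

### The ball

Let $L_n(re^{it})=re^{id_nt}$ for $r\ge0$. Since $P_n(z)=c_nz^{d_n}(1+O(1/|z|))$ with $c_n>0$, the difference $Q_n-L_n$ is bounded.

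*Proof of Theorem II.1 a).* Let $B$ be the closed 4-ball obtained from $\mathbb C^2$ by adding an endpoint to each real ray from the origin. The change of charts $(x_n,x_{n+1})\mapsto(x_{n-1},x_n)$ of $X_f$ is
$$A_n^f(x,y)=\Bigl(\frac{f_n(x)-\beta_ny}{\alpha_n},\ x\Bigr).$$
The homeomorphism $A_n^L$ commutes with multiplication by positive reals, so it permutes the rays. Since $A_n^Q-A_n^L$ is bounded,
$$r^{-1}A_n^Q(r\xi)\to A_n^L(\xi_0)\ne0$$
when $r\to\infty$ and the unit vector $\xi$ tends to $\xi_0$. Thus $A_n^Q$ extends to a continuous bijection of $B$, hence a homeomorphism, which acts on the boundary as $A_n^L$ acts on rays.

All the charts of $X_Q$ therefore define the same compactification, a closed ball with boundary
$$S^3=(X_L-\{0\})/\mathbb R_{>0}.$$
The shift, which is $A_1^Q\circ\dots\circ A_k^Q$ in the chart $(x_0,x_1)$, extends to a homeomorphism of this ball. Its boundary map $g$ is induced by the shift of $X_L$. Now identify $X_Q$ with $X_P=\mathbb C^2$ by Theorem III.3. ∎

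### Nested solid tori

Define subsets of $S^3$ by
$$V_n^+=\{|x_{n-1}|\ge|x_n|\},\qquad V_n^-=\{|x_{n-1}|\le|x_n|\},\qquad T_n=V_n^+\cap V_n^-.$$
In the chart $(x_{n-1},x_n)$ this is the standard splitting of $S^3$ into two solid tori along a torus. Clearly $g(V_n^\pm)=V_{n+k}^\pm$ and $g(T_n)=T_{n+k}$.

Two consecutive entries never vanish together, so $x_n\neq0$ on $V_{n+1}^+$ and on $V_n^-$. Dividing (2.2) by $L_n(x_n)$ gives
$$\Bigl|\frac{\alpha_nx_{n-1}}{L_n(x_n)}-1\Bigr|\le\frac1{10}\ \text{ on }V_{n+1}^+,\qquad \Bigl|\frac{\beta_nx_{n+1}}{L_n(x_n)}-1\Bigr|\le\frac1{10}\ \text{ on }V_n^-. \tag{4.1}$$
In particular $|x_{n-1}|\ge9|x_n|$ on the first set and $|x_{n+1}|\ge9|x_n|$ on the second, so
$$V_{n+1}^+\subset\operatorname{int}V_n^+,\qquad V_n^-\subset\operatorname{int}V_{n+1}^-. \tag{4.2}$$

Set $\Sigma^\pm=\bigcap_nV_n^\pm$. These are disjoint compact invariant sets. The map $g^{\pm1}$ sends $V_0^\pm$ into its interior, and the successive images decrease to $\Sigma^\pm$. So $\Sigma^+$ is attracting and $\Sigma^-$ is repelling.

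**Remark.** The same is true in the ball. The sets $W_n=V_n^+\cup\{x\in X_Q:|x_{n-1}|\ge\langle x_n\rangle\}$ are compact, and the shift sends $W_n$ to $W_{n+k}$. By (3.1) and (4.2), $W_{n+1}\subset\operatorname{int}W_n$, and $|x_0|\ge9^{n-1}R$ on $W_n\cap X_Q$ for $n\ge1$. Hence $\bigcap W_n=\Sigma^+$. Every unbounded forward orbit meets some $W_n$, and so tends to $\Sigma^+$. The case of $\Sigma^-$ is symmetric.

### The solenoids

The next statement completes the proof of Theorem II.1 b).

**Proposition IV.1.** *The maps $g|_{\Sigma^+}$ and $g^{-1}|_{\Sigma^-}$ are conjugate to $\sigma_d$.*

*Proof.* Reversing the indices in $X_L$ exchanges the roles of $\alpha$ and $\beta$, of $\Sigma^+$ and $\Sigma^-$, and of $g$ and $g^{-1}$. So it is enough to treat $\Sigma^+$. Let
$$\Theta=\{\theta\in(\mathbb R/2\pi\mathbb Z)^{\mathbb Z}:\ d_n\theta_n=\theta_{n-1}+\arg\alpha_n\ \text{ for all }n\}.$$
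On $\Theta$ we have $\theta_{(j-1)k}=d\,\theta_{jk}+c$ for a real constant $c$. Setting $t_j=\theta_{jk}+c/(d-1)$ for $j\ge0$ identifies $\Theta$ with $\Sigma_d$, and the shift with $\sigma_d$. We will identify $\Sigma^+$ with $\Theta$.

Let $Z$ be the closed unit ball of $\ell^\infty(\mathbb Z,\mathbb C)$. For $\zeta\in Z$ put
$$\delta_n(\zeta)=\sum_{j\le n}\frac{\operatorname{Im}\zeta_j}{d_jd_{j+1}\cdots d_n}.$$
Each $\delta_n$ is real-linear of norm at most 1, and $d_n\delta_n=\delta_{n-1}+\operatorname{Im}\zeta_n$. For fixed $\zeta$, consider the sequences of non-zero numbers which satisfy
$$L_n(x_n)=e^{\zeta_n}\alpha_nx_{n-1}\qquad\text{for all }n. \tag{4.3}$$
Taking moduli and arguments shows that, up to a positive factor, they correspond bijectively to the points $\theta\in\Theta$, by
$$|x_n/x_{n-1}|=|\alpha_n|\,e^{\operatorname{Re}\zeta_n},\qquad \arg x_n=\theta_n+\delta_n(\zeta). \tag{4.4}$$

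By (4.1), each point of $\Sigma^+$ satisfies (4.3) for exactly one $\zeta\in Z$. Conversely, a sequence (4.4) which lies in $X_L$ gives a point of $\Sigma^+$, because $|x_n/x_{n-1}|\le e/10<1$. It lies in $X_L$ exactly when $e^{\zeta_n}=1+w_n$ for all $n$, where
$$w_n=\frac{\beta_nx_{n+1}}{\alpha_nx_{n-1}}=\frac{\beta_n|\alpha_n\alpha_{n+1}|}{\alpha_n}\,e^{i(\theta_{n+1}-\theta_{n-1})}\exp\Bigl(\operatorname{Re}(\zeta_n+\zeta_{n+1})+i\delta_{n+1}(\zeta)-i\delta_{n-1}(\zeta)\Bigr).$$

Fix $\theta$. On $Z$ we have $|w_n|\le e^2/100<1/10$, and the last exponent is real-linear in $\zeta$ of norm at most 4. So $w_n$ is $\frac4{10}$-Lipschitz in $\zeta$. The principal branch of $\log(1+w)$ is $\frac{10}9$-Lipschitz for $|w|\le\frac1{10}$. Hence
$$\zeta\mapsto\bigl(\log(1+w_n)\bigr)_{n\in\mathbb Z}$$
maps $Z$ into itself with Lipschitz constant at most $4/9$, and has exactly one fixed point.

Thus $x\mapsto\theta$ is a bijection $\Sigma^+\to\Theta$, and it commutes with the shift. It is continuous, since each $\zeta_j$ is continuous in $x$ and the series for $\delta_n$ converges uniformly. As $\Sigma^+$ is compact, it is a homeomorphism. ∎

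## V. The complement of the solenoids

Put $M_n=V_n^+\cap V_{n+1}^-$, and for $l<m$ put
$$M_{[l,m]}=V_l^+\cap V_m^-=M_l\cup\dots\cup M_{m-1}.$$
By (4.2), $M_n$ has boundary $T_n\cup T_{n+1}$ and meets no other piece except $M_{n\pm1}$, and the interiors of the $M_{[l,m]}$ exhaust $M$. We already know that $g(T_n)=T_{n+k}$. It remains to identify the pieces and to prove incompressibility and uniqueness.

### The pieces and the tori

**Proposition V.1.** *The piece $M_n$ is homeomorphic to the complement of the simplest link with linking number $d_n$.*

*Proof.* Where $x_n\ne0$, normalize $x_n=e^{it}$ and use the coordinates $t$ and $u=\alpha_nx_{n-1}$. By (2.2),
$$S^3-M_n=\{|u|<|\alpha_n|\}\ \cup\ \{|u-e^{id_nt}|<|\beta_n|\}.$$
These are disjoint tubes around the curves $u=0$ and $u=e^{id_nt}$.

Close up the $u$-plane by a circle of directions. Then $S^3$ is the product of this closed disc with the $t$-circle, with the circle over each boundary point collapsed. Cylindrical coordinates $(r,t,h)$ describe $\mathbb R^3\cup\{\infty\}$ in the same way, the disc being $\{r+ih:r\ge0\}\cup\{\infty\}$. Choose a homeomorphism between the discs which is $r+ih=1+u/2$ for $|u|\le3/2$. The induced homeomorphism of spheres takes our two curves to (2.1) with $m=d_n$, and our tubes to round tubes about them. ∎

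From now on we use $(\arg x_{n-1},\arg x_n)$ as coordinates on $T_n$.

**Proposition V.2.** *Each $T_n$ is $\pi_1$-injective in $M$, hence incompressible. No two of the $T_n$ are isotopic in $M$.*

*Proof.* By (4.1), as maps to the circle, $\arg x_{j-1}$ is homotopic to $d_j\arg x_j$ on $V_{j+1}^+$, and $\arg x_{j+1}$ is homotopic to $d_j\arg x_j$ on $V_j^-$. Therefore the map
$$(\arg x_{l-1},\ \arg x_m):M_{[l,m]}\to(\mathbb R/2\pi\mathbb Z)^2,$$
restricted to $T_n$ with $l\le n\le m$, acts on fundamental groups by the matrix
$$\begin{pmatrix}d_l\cdots d_{n-1}&0\\0&d_n\cdots d_{m-1}\end{pmatrix}, \tag{5.1}$$
where empty products are 1. These matrices are injective, and their images are different for different $n$. Any homotopy of a loop or a torus in $M$ stays in some $M_{[l,m]}$, so both assertions follow. ∎

### Uniqueness

Surfaces are taken to be locally flat; in dimension 3 we may then argue as in the smooth category. We quote two standard results. The first is Alexander's theorem, that a 2-sphere in $S^3$ bounds a ball on each side [Hat, §1.1]. The second is the following.

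**Theorem V.3** ([W]; see [Hat, §1.2]). *In a compact, connected, orientable, irreducible Seifert manifold, a properly embedded incompressible torus or annulus which is not boundary-parallel is isotopic to a surface which is either vertical (a union of regular fibers) or horizontal (transverse to all fibers).*

Each $M_{[l,m]}$ is irreducible. Indeed, a sphere in its interior bounds a ball in $S^3$ which misses $V_l^-$. The map $\arg x_{l-1}$ is null-homotopic on this ball, but by (5.1) it is not null-homotopic on $T_m$. So the ball does not contain the connected set $V_m^+$, and therefore misses it.

**Lemma V.4.** *Each $M_n$ has a Seifert fibration with the following properties.*

*a) Every incompressible torus in $M_n$ is boundary-parallel. Every incompressible annulus is boundary-parallel or isotopic to a vertical one.*

*b) The fibers of $M_{n-1}$ and those of $M_n$ are not isotopic on $T_n$.*

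*Proof.* Let the circle act on $M_n$ by
$$(x_{n-1},x_n,x_{n+1})\mapsto(e^{id_nt}x_{n-1},\ e^{it}x_n,\ e^{id_nt}x_{n+1}),$$
which preserves the $n$-th equation (2.2). On $T_n$ the orbits have class $(d_n,1)$, while those of $M_{n-1}$ have class $(1,d_{n-1})$. This proves b).

The orbits are the fibers of the map $\alpha_nx_{n-1}/L_n(x_n)$. Its image is the Riemann sphere with two discs removed, about $0$ and $1$. The only singular fiber is $x_n=0$, of order $d_n$. So the base is an annulus with one cone point.

A horizontal surface is a branched cover of the base, of some degree $s\ge1$, and has Euler characteristic $s(1/d_n-1)<0$. It is thus neither a torus nor an annulus.

A vertical torus lies over a simple closed curve. If the curve bounds a disc, the torus bounds a solid torus and is compressible. Otherwise the curve cuts off an annulus without the cone point, and the torus is boundary-parallel. Now a) follows from Theorem V.3. ∎

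**Proposition V.5.** *An incompressible torus $T$ in the interior of $M_{[l,m]}$ is isotopic in $M_{[l,m]}$ to one of $T_l,\dots,T_m$. Consequently every incompressible torus in $M$ is isotopic to exactly one $T_n$.*

*Proof.* Isotope $T$ so that it meets $T_{l+1}\cup\dots\cup T_{m-1}$ transversally, in as few circles as possible. None of these circles bounds a disc in either surface. Otherwise, by incompressibility, an innermost one would bound a disc in both. By irreducibility the two discs would bound a ball, and pushing $T$ across it would remove a circle.

If there are any circles, they therefore cut $T$ into annuli, each incompressible in the piece containing it. None is boundary-parallel, since pushing an outermost such annulus out of its piece would remove circles. By Lemma V.4 a), a circle of $T\cap T_n$ is then isotopic on $T_n$ both to a fiber of $M_{n-1}$ and to a fiber of $M_n$. This contradicts Lemma V.4 b).

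So $T$ lies in a single piece, where it is boundary-parallel. The last assertion follows from Proposition V.2. ∎

*End of the proof of Theorem II.1 c).* Let $(T_i')$ be another such decomposition, with pieces $M_i'$. Each $M_i'$ is homeomorphic to one of our pieces. So its incompressible tori are boundary-parallel, and its two boundary tori are not isotopic in it.

By Proposition V.5, after an ambient isotopy and a renumbering $i\mapsto\pm i+\text{const}$, we may assume for some $n$ that $T_n'=T_n$ and that $M_n'\subset V_n^+$. Apply the proof of Proposition V.5 to $T_{n+1}'$ in $M_{[n,m]}$, with $m$ large. This torus is not parallel to $T_n$. Hence an isotopy supported in the interior of $M_{[n,m]}$ moves it onto some $T_j$ with $j>n$, and then $M_n'=M_{[n,j]}$. If $j>n+1$, Proposition V.2 shows that $T_{n+1}$ is incompressible and not boundary-parallel in $M_n'$, which is impossible. So now $T'_{n+1}=T_{n+1}$.

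Repeat this for $n+1,n+2,\dots$, and likewise on the other side of $T_n$. Each step leaves fixed the pieces already matched, so every $M_i'$ is moved only finitely often. The steps therefore combine into an isotopy of $M$ which takes $T_i'$ to $T_i$ for all $i$. ∎

**Remark.** By Proposition V.1, the image of $H_1(T_n)$ in $H_1(M_n)$ has index $d_n$. So the topology of $M$ determines the sequence $(d_n)$ up to translation and reversal. This recovers the observation of [HPV] that for $k\ge2$ the two solenoids are embedded differently from those of a single Hénon mapping of degree $d$.

## Bibliography

[Bo] S. Bonnot, *Topological model for a class of complex Hénon mappings*, Comment. Math. Helv. 81 (2006), 827–857.

[BJ] G. Buzzard and A. Jenkins, *Holomorphic motions and structural stability for polynomial automorphisms of $\mathbb C^2$*, Indiana Univ. Math. J. 57 (2008), 277–308.

[FM] S. Friedland and J. Milnor, *Dynamical properties of plane polynomial automorphisms*, Ergodic Theory Dynam. Systems 9 (1989), 67–99.

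[Hat] A. Hatcher, *Notes on Basic 3-Manifold Topology*, Cornell University, available from the author's web page.

[HO1] J. Hubbard and R. Oberste-Vorth, *Hénon mappings in the complex domain I: the global topology of dynamical space*, Publ. Math. IHÉS 79 (1994), 5–46.

[HO2] J. Hubbard and R. Oberste-Vorth, *Linked solenoid mappings and the non-transversality locus invariant*, Indiana Univ. Math. J. 50 (2001), 553–566.

[HPV] J. Hubbard, P. Papadopol and V. Veselov, *A compactification of Hénon mappings in $\mathbb C^2$ as dynamical systems*, Acta Math. 184 (2000), 203–270. Numbers cited are those of arXiv:math/9709227.

[SM] D. Sterling and J. Meiss, *Computing periodic orbits using the anti-integrable limit*, Phys. Lett. A 241 (1998), 46–52.

[W] F. Waldhausen, *Eine Klasse von 3-dimensionalen Mannigfaltigkeiten I, II*, Invent. Math. 3 (1967), 308–333, and 4 (1967), 87–117.
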